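# Countably closed ultrapowers of mice are finite iterates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schlutzenberg proved that every ultrapower of a mouse by a countably complete ultrafilter is a finite normal iterate. For mice satisfying ZFC, we prove the same for every definable elementary embedding whose target is closed under ω-sequences. We also show that closure cannot be omitted. If some cardinal is strong past a measurable, the mouse contains a countably generated extender whose ultrapower is wellfounded but is not an iterate. This answers a question of Steel.

## 1. Introduction

Steel asked whether every extender in an iterable model $L[\mathbb E]$ is the extender of an iteration map ([S1, Question 3.2], [S2, §1]). The best previous results I know of are these.

* **Measures.** Generalizing Kunen's theorem on $L[U]$, Schlutzenberg showed that each countably complete ultrafilter of a mouse is given by a finite normal iteration tree [S1, Theorem 4.8]. In [S4] he extended this to all normally iterable premice, allowing superstrong extenders.
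* **Special short extenders.** A total, countably complete short extender $E$ is on the sequence if its support is a cardinal $\nu$ and $H_\nu\subseteq\mathrm{Ult}(V,E)$ (Steel and Schlutzenberg [S1, S3]). There are similar theorems for extenders assumed to cohere with the sequence of the mouse or of an iterate [S1, S2].
* **Core models.** Schindler [Sch] showed that $K^M$ is an iterate of $K$ when ${}^\omega M\cup\mathcal P(\mathbb R)\subseteq M$ and the core model exists in both $V$ and $M$. Any elementary $V\to M$ then restricts to the iteration map.
* **Small mice.** Below $0^\P$, Steel's question has a positive answer, by the proof of [St1, 8.13].

We prove two theorems. A *mouse* is a $(0,\omega_1+1)$-iterable Mitchell–Steel premouse, with superstrong extenders allowed.

**Theorem A.** *Let $N\models\mathrm{ZFC}$ be a mouse. Let $W$ be a premouse with the same ordinals, definable over $N$ from parameters and closed under ω-sequences in $N$. Suppose that either*

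1. *there is an elementary $j:N\to W$ definable over $N$ from parameters, or*
2. *$W$ is a mouse.*

*Then $W$ is the last model of a finite normal iteration tree $\mathcal T$ on $N$ whose main branch does not drop. In case 1, $j=i^{\mathcal T}$.*

Thus the finite iteration theorem extends from ultrafilters to all extenders, short or long, with countably closed ultrapower. No strength, coherence, self-iterability or core model hypothesis is needed. Unlike [S4], we assume ZFC in $N$.

**Theorem B.** *Let $N\models\mathrm{ZFC}$ be a mouse in which $\mu$ is measurable and some cardinal below $\mu$ is $(\mu+2)$-strong. Then $N$ contains a total short extender $E$, generated by a set countable in $N$, such that $\mathrm{Ult}(N,E)$ is wellfounded but is not the last model of any normal tree on $N$, or of any finite stack of normal trees.*

So Steel's question has a negative answer, already for a direct limit of ω measures. Mice that are not iterates of their cores were known (see [S4]). Theorem B obtains such behaviour from an extender inside the mouse.

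## 2. Preliminaries

We use the fine structure of [MS, St2], with the conventions of [S4]. Type 3 premice are squashed for fine structural purposes. $P\|\alpha$ is the passive version of $P|\alpha$, and $\mathcal J(P)$ is the next level above $P$. Without subscripts, Hull, cHull and Th denote the fully elementary hull, its transitive collapse and the full theory. Hulls and theories of degree $k+1$ tacitly include $p_1,\dots,p_k$.

We use comparison and copying freely, along with two standard observations:

* A degree $k$ ultrapower map is a $k$-embedding and sends solid parameters to solid parameters.
* If $H$ is $k$-sound and $H=\mathrm{Hull}^H_{k+1}(\mu\cup q)$ with $q$ solid, then $\rho^H_{k+1}\le\mu$ and $H$ is $\mu$-sound.

A **$\rho$-level** is a sound passive premouse $S$ with $\omega<\rho=\rho_\omega^S<\mathrm{OR}^S$. Then $S=\mathrm{Hull}^S(\rho)$. So $\mathrm{Th}^S(\rho)$ determines $S$ and does not belong to $S$. If $\rho$ is an uncountable cardinal of a premouse with no last level, each subset of $\rho$ in that premouse belongs to one of its $\rho$-levels.

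We quote three results.

**Fact 1 (condensation; [S4, Theorem 1.1], [St2, 5.1], [S1, 2.13]).**

(a) Let $Q$ be $k$-sound and $(k,\omega_1+1)$-iterable, let $H$ be $k$-sound, and let $\pi:H\to Q$ be $k$-lifting. Suppose $\mu$ is a cardinal of both, $\rho^H_{k+1}\le\mu<\rho_k^H$, $H$ is $\mu$-sound, and $\pi\restriction\mu=\mathrm{id}$. Then either $H\lhd Q$, or $\rho_{k+1}^Q\le\mu$ and $\pi$ is the $\mu$-core map of $Q$.

(b) Let $Q$ be sound and iterable, and let $\pi:H\to Q$ be elementary with $\mathrm{crit}(\pi)=\rho_\omega^H$. If $Q|\rho^H_\omega$ is passive, then $H\lhd Q$.

(c) Let $\tau<\theta$ be infinite cardinals of a mouse $N\models\mathrm{ZFC}$, with $\theta$ regular. Then $\mathcal J(\mathrm{cHull}^{N|\theta}(\tau))$ is a segment of $N$ projecting to $\tau$.

**Fact 2 (sound hulls; [S3, Lemma 2.3]).** Let $N,\tau,\theta$ be as in Fact 1(c), and let $x\in\mathcal J(N|\theta)$. In $N$ there are $M\lhd N$ with $\rho_1^M=\tau$ and a $\Sigma_1$-elementary $\pi:M\to\mathcal J(N|\theta)$ such that $\tau\cup\{x,N|\theta\}\subseteq\mathrm{ran}\,\pi$.

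**Fact 3 (Dodd soundness, due to Steel; see [S1, 2.7 and 2.23], [S4]).** Let $C$ be a 1-sound type 2 mouse with active extender $F$. There is a finite set $t$ such that $\max(\mathrm{crit}(F)^{+C},\rho_1^C)\cup t$ generates $F$, and
$$F\restriction(\alpha\cup(t\setminus(\alpha+1)))\in C\quad\text{for all }\alpha\in t.$$

### A reduction

In both cases of Theorem A, $W$ satisfies ZFC and the first-order versions of Facts 1(b) and 2. Also $W|\omega_1^W=N|\omega_1^N$. In case 2 this last equation follows from comparison, since the two mice have the same reals. These properties and countable closure are all we use about $W$.

For fixed formulas defining $W$ and $j$, the assertion to be proved is therefore first order over $N$. Replacing $N$ by $\mathrm{cHull}^N(\emptyset)$, we may assume that **$N$ is pointwise definable**. Its normal strategy is then unique, and so extends to countable stacks by [S5]. Hence all the iterates of $N$ used below, and their segments, are iterable.

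Any two elementary embeddings $N\to W$ are now equal, so we need only find the tree. Fix $N$ and $W$ through §7. Every successor cardinal of $W$ has uncountable cofinality in $N$.

## 3. Two lemmas on comparison

Let $\mathcal T$ be a finite normal tree with models $P_0,\dots,P_n$ and extenders $E_i$. Let $S$ be a $\rho$-level with $S|\rho=P_n|\rho$, where $\rho$ is a limit cardinal of $S$ above every $\mathrm{lh}(E_i)$.

Trees on the phalanx $(\mathcal T,S)$ start from $S$ and use extenders of length greater than $\rho$. An extender with critical point $\kappa<\rho$ returns to $P_m$, where $m$ is least such that $m=n$ or $\kappa<\nu(E_m)$. The other rules are those for normal trees.

**Lemma 1.** *Suppose $P_0$ is a sound iterable premouse projecting to ω, $S$ is countable, and $(\mathcal T,S)$ is $(\omega_1+1)$-iterable. Then $S\unlhd P_n$.*

*Proof.* Compare $P_n$ with $S$. We obtain a normal continuation $\mathcal T'$ of $\mathcal T$ with last model $A$, and a tree $\mathcal U$ on the phalanx with last model $B$.

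We cannot have $A\lhd B$. Indeed, either $A$ is unsound, or $A=P_0$ projects to ω and has height at least $\rho$, which is a cardinal of $B$. So $B\unlhd A$.

Suppose $\mathcal U$ is nontrivial. If its main branch starts at $P_m$, prefix that branch with $[0,m]_{\mathcal T}$. Count the first ultrapower of $P_0$ or $S$ as a drop in degree. Let $i:C\to B$ be the branch embedding from the last drop in model or degree, and let $k$ be its degree. Then $C$ is $(k+1)$-sound and $\rho':=\rho_{k+1}^C\le\mathrm{crit}(i)$. Moreover, $C$ and $B$ have the same subsets of $\mathrm{crit}(i)$.

It follows that $q=i(p_{k+1}^C)$ is solid, that $\mathrm{Th}_{k+1}^B(\rho'\cup q)\notin B$, and that $\mathrm{Th}_{k+1}^B(\gamma\cup q)\in B$ for $\omega\le\gamma<\rho'$. At most one pair $(q,\rho')$ has these properties. For if two pairs differed, then at their highest difference one of the missing theories would be a restriction of a theory in $B$.

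Since $B\unlhd A$, $B$ is $(k+1)$-solid, so $(p_{k+1}^B,\rho_{k+1}^B)$ is that pair. (This way of avoiding closeness follows [S2, §2].) Thus $i$ is the core map of $B$, and $B$ is unsound. Hence $B=A$, and $i$ is also the embedding from the last drop on the main branch of $\mathcal T'$.

Generators are not moved along either branch. By the initial segment condition, the two branches therefore apply the same sequence of extenders to $C$. One of these extenders belongs to $\mathcal U$ and has length greater than $\rho$. It was used on both sides of the comparison, which is impossible.

So $S=B\unlhd A$. If $\mathcal T'\ne\mathcal T$, then $A$ is unsound and $S\lhd A$. The length of the first new extender is then a cardinal of $A$ in $(\rho,\mathrm{OR}^S]$, contradicting $\rho_\omega^S=\rho$. Thus $A=P_n$. ∎

The next lemma does not assume $R\in N$. This will matter in §7.

**Lemma 2.** *Let $\delta$ be a limit cardinal of $W$, and let $R$ be an iterable $\delta$-level with $R|\delta=W|\delta$. Suppose some $c\in N$, countable in $N$, contains $\mathrm{Th}^R(\gamma)$ for unboundedly many $\gamma<\delta$. Then $R\lhd W$.*

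*Proof.* For each $l$, the $\Sigma_l$ part of $\mathrm{Th}^R(\gamma)$ lies in $R|\delta$. By countable closure, the relevant theories in $c$ belong to $W$. So we may assume that $c$ belongs to $W$ and is countable there.

Apply Fact 2 in $W$ with $\tau=\omega$. We get $\sigma:M\to\mathcal J(W|\theta)$ with $c,\delta\in\mathrm{ran}\,\sigma$, and hence $c\subseteq\mathrm{ran}\,\sigma$. Here $M\lhd N$, so $M$ is iterable. Write $\sigma(\bar\delta)=\delta$.

Let $Y=\mathrm{Hull}^R(\mathrm{ran}\,\sigma\cap\delta)$. Each ordinal in $Y\cap\delta$ can be read off from a theory in $c$ and parameters in $\mathrm{ran}\,\sigma$. So $Y\cap\delta=\mathrm{ran}\,\sigma\cap\delta$. The collapse $\bar R$ of $Y$ is therefore a $\bar\delta$-level extending $M|\bar\delta$. The uncollapse $\sigma':\bar R\to R$ agrees with $\sigma$ on $M|\bar\delta$.

We show that the phalanx $(M,\bar R)$ is iterable, using the lifting from the singular case of [S1, Theorem 2.9] (see also [S3, §2]). For each cardinal $\kappa<\bar\delta$ of $M$, apply Fact 2 in $W$ with $\tau=\sigma(\kappa)^{+W}$ and $x=\sigma(p_1^M)$. Factoring $\sigma$ through this hull gives a $\Sigma_1$-elementary map
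$$\sigma_\kappa:M\to R_\kappa\lhd R|\delta$$
that agrees with $\sigma'$ on $M|\kappa^{+M}$.

Now copy trees on the phalanx to $R$, starting with $\sigma'$. When an extender with critical point $\kappa<\bar\delta$ is applied to $M$, its copy $G$ is applied to $R$. The Shift Lemma, used with $\sigma_\kappa$, embeds the new model into $i_G(R_\kappa)$. All other steps are ordinary copying into initial segments. Thus a strategy for $R$ induces one for the phalanx.

By Lemma 1, $\bar R\unlhd M$. The projecta differ, so $\bar R\lhd M$. Let $t=\mathrm{Th}^R(\gamma)\in c$. The theories $t$ and $\mathrm{Th}^{\sigma(\bar R)}(\gamma)$ both belong to $\mathrm{ran}\,\sigma$, and they agree on parameters in $\mathrm{ran}\,\sigma$. By elementarity they are equal. This holds for unboundedly many $\gamma$, so $R=\sigma(\bar R)\lhd W$. ∎

## 4. Trees guided by $W$

Let $\mathcal T\in N$ be a normal tree on $N$ of length at most ω, coded by its sequence of indices, with models $P_n$ and extenders $E_n$. Call $\mathcal T$ **guided** if each $\mathrm{lh}(E_n)$ is a cardinal of $W$ and
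$$P_n\|\mathrm{lh}(E_n)=W|\mathrm{lh}(E_n).$$
These lengths are necessarily successor cardinals of $W$.

Let $\mu$ be an infinite cardinal of $W$. Let $m$ be least with $\mu<\nu(E_m)$. If there is no such $m$, assume that $\mathcal T$ has a last model extending $W|\mu^{+W}$, and let $m$ be its index.

Define $Q(\mu)$ to be the least proper segment of $P_m$ that has height at least $\mu^{+W}$ and projects to or below $\mu$. If there is none, put $Q(\mu)=P_m$. Thus each extender $E_n$ is applied to $Q(\mathrm{crit}(E_n))$.

Write $Q=Q(\mu)$. Then $\mu^{+Q}=\mu^{+W}$, where possibly $\mu^{+Q}=\mathrm{OR}^Q$. Since $W|\mu^{+W}$ is passive and does not project, we have:

$(\dagger)$ If $\mathrm{OR}^Q=\mu^{+W}$, then $F^Q=E_m$, and this extender has type 2.

All extenders before stage $m$ have their generators below $\mu$. So one of the following holds.

**(I)** $Q=P_m$ and $[0,m]_{\mathcal T}$ does not drop. Every element of $Q$ has the form $i_{0m}(f)(a)$ with $a\in[\mu]^{<\omega}$. In this case put $k=0$.

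**(II)** $Q\in N$, and for some $k$, $Q$ is $k$-sound and $\mu$-sound with $\rho_{k+1}^Q\le\mu<\rho_k^Q$.

Put $Q^-=Q\|\rho_k^Q$.

**Lemma 3.** *$Q^-$ is closed under ω-sequences in $N$, and has no last level.*

*Proof.* Every ω-sequence from $[\mu]^{<\omega}$ in $N$ belongs to $W|\mu^{+W}\subseteq Q^-$. In case (I), the sequence $\langle i_{0m}(f_n)(a_n)\rangle_n$ is computed from $i_{0m}(\langle f_n\rangle_n)$ and $\langle a_n\rangle_n$.

In case (II), the $k$th reduct of $Q$ is an amenable structure with universe $Q^-$. Over it there is a $\Sigma_1$-definable partial surjection $h:[\mu]^{<\omega}\to Q^-$. Bounding witnesses writes $h$ as an increasing union of functions $h_\xi\in Q^-$, for $\xi<\rho_k^Q$.

Each $\mathrm{ran}(h_\xi)\cap\mu^{+W}$ is bounded in $\mu^{+W}$. Hence $\rho_k^Q$ has uncountable cofinality in $N$. Any sequence $\langle h(a_n)\rangle_n\in N$ is therefore computed from one $h_\xi$ and $\langle a_n\rangle_n$. ∎

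The main step of the proof is the following.

**Proposition 4.** *Let $\mathcal T$ be a finite guided tree with last model $P$. Let $\rho$ be an uncountable cardinal of $W$ such that $W|\rho\unlhd P$ and $\mathrm{lh}(E_i)\le\rho$ for all $i$. Then every $\rho$-level $S\lhd W$ is a segment of $P$.*

Fix such $\mathcal T,P,\rho,S$ for §§5 and 6.

## 5. Successor cardinals

Suppose $\rho=\mu^{+W}$, and let $Q=Q(\mu)$ have degree $k$ as above. By pointwise definability and reflection, there is a large regular cardinal $\theta$ of $N$ such that
$$X=\mathrm{Hull}^{N|\theta}(\emptyset)$$
contains $\mathcal T,\mu,S$ and sufficiently long segments of the models involved. The set $X$ is countable in $N$. So $\eta=\sup(X\cap\rho)<\rho$.

**Lemma 5.** *If $\tau\in X$ is a successor cardinal of $W$ with $\tau\le\rho$, and $\zeta=\sup(X\cap\tau)$, then $W|\zeta$ is passive.*

*Proof.* The largest cardinal of $W\|\zeta$ is the predecessor of $\tau$ in $W$. An extender $F$ indexed at $\zeta$ would have critical point $\kappa$ below this cardinal, so would be total over $W$.

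For $\xi<\kappa^{+W}$, the ordinals below $\zeta$ of the form $i_F(f)(a)$, with $f\in W|\xi$ and $a\in[\nu(F)]^{<\omega}$, are bounded in $\zeta$. These sets increase and exhaust $\zeta$. Thus $\mathrm{cof}^N(\zeta)=\mathrm{cof}^N(\kappa^{+W})>\omega$, a contradiction. ∎

We next relate the level of $W$ that collapses $\eta$ to $P$. The method is the interpolation of mice and protomice used in [MSS, Schi, SZ].

**Lemma 6.** *There are $H\lhd W$, with $\eta\le\mathrm{OR}^H$ and $\rho_\omega^H=\mu$, and a map $\psi$ defined on the $\eta$-levels $R\lhd H$, such that:*

*(a) $\psi(R)$ is a $\rho$-level, $\psi(R)\unlhd P$, and $\mathrm{Th}^{\psi(R)}(\eta)=\mathrm{Th}^R(\eta)$;*

*(b) $\mathrm{ran}\,\psi$ is a union of sets belonging to $X$.*

*Proof.* In each case, $\psi$ will be the restriction of an embedding that has critical point $\eta$ and sends $\eta$ to $\rho$.

**Case 1: (I) holds.** Then $Q=P$. Put $i=i^{\mathcal T}$ and
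$$Z=\mathrm{Hull}^{i(N|\theta)}(\mu)=\{i(f)(a):f\in X,\ a\in[\mu]^{<\omega}\}.$$
For fixed $f\in X$, the values $i(f)(a)$ that lie in $P|\rho^{+P}$ form a set in $X\cap P$ of $P$-cardinality at most $\mu$. By elementarity, these sets cover $X\cap P|\rho^{+P}$. Since $Z\cap\rho$ is transitive, it equals $\eta$.

Let $\bar Z$ be the collapse of $Z$. By Fact 1(c), $H=\mathcal J(\bar Z)$ projects to $\mu$ and is a segment of $P|\rho=W|\rho$. The uncollapse map gives $\psi$.

**Case 2: (II) holds, and Case 3 below does not.** Then $Q\unlhd P$. Let $Z$ consist of all $f(a)$, where $a\in[\mu]^{<\omega}$ and $f\in X$ is a boldface $\mathrm r\Sigma_k^Q$ function. When $k=0$, this means $f\in Q$.

The set $Z$ is a union of members of $X$. No such function maps $[\mu]^{<\omega}$ cofinally into $\rho$, because $\mu<\rho_k^Q$. So again $Z\cap\rho=\eta$.

Let $\bar Q$ and $H$ be the collapses of $X\cap Q$ and $Z$. Then $H$ is the degree $k$ ultrapower of $\bar Q$ by the length $\mu$ extender derived from $\bar Q\to Q$. Thus we have a $k$-embedding $\bar Q\to H$ and a $k$-lifting factor map $\pi:H\to Q$.

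We check that $H$ is a premouse. If $k>0$, then $\pi$ is $\Sigma_1$-elementary, which suffices. If $Q$ is passive, the claim is clear. So suppose $k=0$ and $Q$ is active.

* If $Q$ has type 1 or 2, then $\mathrm{crit}(F^Q)\ge\mu$, by $(\dagger)$ and the case hypothesis. The cofinal map $\bar Q\to H$ is therefore continuous at $\mathrm{crit}(F^{\bar Q})^{+\bar Q}$. So $F^H$ is total over $H$, and the premouse axioms are preserved.
* If $Q$ has type 3, then $\nu'=\sup(Z\cap\mathrm{OR})$ is a limit of generators of $F^Q$. The set $Z$ is a cofinal $\Sigma_0$-elementary substructure of the squashed type 3 premouse given by $F^Q\restriction\nu'$. So its collapse is also a squashed type 3 premouse.

By elementarity, $\bar Q$ is sound above the collapse of $\mu$. Hence $H$ is generated by $\mu$ together with the solid image of $p_{k+1}^{\bar Q}$, and is $\mu$-sound. The $\mu$-core map of $Q$ is the identity, whereas $\pi$ is not onto. So Fact 1(a) gives $H\lhd Q$. Since $H$ projects to $\mu$, we have $H\lhd W|\rho$.

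If $\rho<\rho_0^Q$, then $\pi$ gives $\psi$. Otherwise $Q$ has type 3, with $\nu(F^Q)=\rho$ and $\kappa=\mathrm{crit}(F^Q)<\mu$. In that event use the induced elementary map
$$\mathrm{Ult}(H|\kappa^{+W},F^H)\to\mathrm{Ult}(Q|\kappa^{+W},F^Q).$$
It sends $\eta$ to $\rho$, as these are the two successors of $\mu$. Its range $\{i_{F^Q}(g)(b):g,b\in Z\}$ is a union of members of $X$. Coherence gives (a).

**Case 3: (II) holds, $k=0$, $Q$ has type 2, and $\kappa=\mathrm{crit}(F^Q)<\mu$.** Write $F=F^Q$.

We first find a finite $s\in X$, disjoint from $\mu$, such that $\mu\cup s$ generates $F$ and
$$F\restriction(\alpha\cup(s\setminus(\alpha+1)))\in Q\quad\text{for all }\alpha\in s.\tag{1}$$

Let $u:C\to Q$ be the first core map. It is the identity or a finite composition of degree 0 ultrapowers, with critical points at least $\rho_1^C$ and generators below $\mu$. Take $t$ for $C$ as in Fact 3, and put $s=u(t)\setminus\mu$.

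Each element of $Q$ is $u(g)(a)$ for some $a\in[\mu]^{<\omega}$. Here $g$ is represented in the ultrapower by $F^C$ using $t$ and ordinals below $\max(\mathrm{crit}(F^C)^{+C},\rho_1^C)$. The map $u$ sends those ordinals below $\mu$. So $\mu\cup s$ generates $F$. Being a fragment of the active extender is a $\Pi_1$ property, so applying $u$ to the fragments in Fact 3 gives (1).

Let $i_F:W|\kappa^{+W}\to Q^+$ be the ultrapower map. The $\rho$-levels of $Q^+$ are segments of $P$. If $\rho<\mathrm{OR}^Q$, this follows from coherence and $Q\unlhd P$. Otherwise $F$ is the last extender of $\mathcal T$, and $P$ agrees with $Q^+$ below $i_F(\kappa)$.

Put $\zeta=\sup(X\cap\kappa^{+W})$. Let $D\lhd W$ be the least segment of height at least $\zeta$ that projects to $\kappa$. By Lemma 5, there is $l$ with $\rho_{l+1}^D=\kappa<\rho_l^D$. Form
$$v:D\to H=\mathrm{Ult}_l(D,F\restriction(\mu\cup s)),$$
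and let $\pi:H\to i_F(D)$ be the $l$-lifting factor map.

The subsets of $\kappa$ in $D$ are those in $W|\zeta$. Thus $\mathrm{ran}\,\pi\cap Q^+|i_F(\kappa)$ is the union, over limit $\xi\in X\cap\kappa^{+W}$, of the sets
$$z_\xi=\{i_F(f)(a,s):f\in W|\xi,\ a\in[\mu]^{<\omega}\}\cap Q^+|i_F(\kappa).$$
Each $z_\xi$ belongs to $X\cap Q^+$ and has size at most $\mu$ in $Q^+$. Together they cover $X\cap Q^+|i_F(\kappa)$. Consequently $\mathrm{crit}(\pi)=\eta$ and $\pi(\eta)=\rho$, and $\pi$ gives a map $\psi$ satisfying (a) and (b).

It remains to show that $H\lhd W$. Put $\bar s=\pi^{-1}(s)$ and $q=v(p_{l+1}^D)\cup\bar s$. Then $H=\mathrm{Hull}_{l+1}^H(\mu\cup q)$. The upper part $v(p_{l+1}^D)$ of $q$ is solid.

For $\alpha\in\bar s$, the solidity witness is $\mathrm{Ult}_l(D,G)$, where $G$ is derived from $v$ with support $\alpha\cup(\bar s\setminus(\alpha+1))$. The fragment (1) at $\pi(\alpha)$ lies in $X\cap Q$, hence in $\mathrm{ran}\,\pi$. Its preimage, restricted to sets in $D$, is $G$. So $D$ and $G$ belong to the ZFC model $H|v(\kappa)$, which computes the witness.

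Thus $H$ is $\mu$-sound. The premouse $i_F(D)$ is iterable, being a segment of $\mathrm{Ult}_0(Q,F)$, and its projectum is $i_F(\kappa)>\mu$. Fact 1(a) gives $H\lhd i_F(D)$. Since $H$ projects to $\mu$, we get $H\lhd W|\rho$. ∎

*Proof of Proposition 4 for successor $\rho$.* The argument resembles the stacking argument of [JSSS].

For $\gamma\in X\cap\rho$, the set $\mathrm{Hull}^S(\gamma)\cap\rho$ has a bound in $X\cap\rho$. So $\mathrm{Hull}^S(\eta)\cap\rho=\eta$. By Lemma 5 and Fact 1(b) in $W$, the $\eta$-level $S_\eta=\mathrm{cHull}^S(\eta)$ is a segment of $W$. Since $H$ collapses $\eta$, we have $S_\eta\lhd H$.

Choose $z\in X$ with $\psi(S_\eta)\in z\subseteq\mathrm{ran}\,\psi$. For every $\gamma\in X\cap\rho$,
$$\text{there is }S'\in z\text{ with }\mathrm{Th}^{S'}(\gamma)=\mathrm{Th}^S(\gamma).\tag{2}$$
By elementarity of $X$, (2) holds for all $\gamma<\rho$.

If $\gamma\ge\eta$ and $\psi(R)$ witnesses (2), then $\mathrm{Th}^R(\eta)=\mathrm{Th}^{S_\eta}(\eta)$, so $R=S_\eta$. Hence $\psi(S_\eta)$ witnesses (2) for every $\gamma<\rho$. Therefore $S=\psi(S_\eta)\unlhd P$. ∎

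## 6. Limit cardinals

Suppose $\rho$ is a limit cardinal of $W$. Then all extenders of $\mathcal T$ have length less than $\rho$.

*Proof of Proposition 4 when $\mathrm{cof}^N(\rho)=\omega$.* For large $\mu<\rho$, the pair consisting of the height and degree of $Q(\mu)$ is lexicographically nonincreasing in $\mu$. Let $Q\unlhd P$ be the eventual model, with the eventual degree. Then $W|\rho\subseteq Q^-$, and the cardinals of $W$ below $\rho$ are cardinals of $Q$.

The theory $\mathrm{Th}^S(\rho)$ is the union of an ω-sequence in $N$ of elements of $W|\rho$. By Lemma 3 it belongs to $Q^-$, and so to some $\rho$-level $R\lhd Q$. Since $R\in N$, Lemma 2 applies and gives $R\lhd W$. As $\mathrm{Th}^S(\rho)\notin S$, we conclude that $S\lhd R\unlhd P$. ∎

*Proof of Proposition 4 when $\mathrm{cof}^N(\rho)>\omega$.* Apply Fact 2 in $N$ with $\tau=\omega$, obtaining $\sigma:M\to\mathcal J(N|\theta)$ with $\mathcal T,S,\rho$ in its range. Regard $\mathcal T$ as a tree on $\mathcal J(N|\theta)$, and use bars for preimages. Then $\mathcal T$ is the copy of $\bar{\mathcal T}$ under $\sigma$.

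Choose a cardinal $\tau$ of $W$ with $\sup\sigma[\bar\rho]<\tau<\rho$. By countable closure, $\sigma[\bar S]$ has an enumeration of length ω in $W$. Apply Fact 2 in $W$ at $\tau$, placing $S$ and this enumeration in the hull. Collapsing gives an elementary map
$$\sigma':\bar S\to S'\lhd W|\rho\unlhd P$$
that agrees with $\sigma$ on $\bar S|\bar\rho$.

Using $\sigma'$ and the copy maps of $\bar{\mathcal T}$, copy trees on $(\bar{\mathcal T},\bar S)$ to normal continuations of $\mathcal T$. There are three points to check.

* The copied extenders have length above $\sigma'(\bar\rho)$, which exceeds every length in $\mathcal T$.
* For a critical point $\kappa<\bar\rho$, the maps agree on $\bar S|\kappa^{+\bar S}$ and send $\kappa^{+\bar S}$ to $\sigma(\kappa)^{+W}$. So the extender and its copy return to corresponding segments at the same node, and the Shift Lemma applies.
* An extender returning to $\bar S$ has a copy with critical point at least $\rho_\omega^{S'}$. That copy is applied to the corresponding segment of $S'$.

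The phalanx is therefore iterable. By Lemma 1, $\bar S$ is a segment of the last model of $\bar{\mathcal T}$. By elementarity, $S\unlhd P$. ∎

## 7. Proof of Theorem A

We build a guided tree by recursion in $N$. Suppose its current last model $P$ is not $W$. Let $\rho$ be the least cardinal of $W$ such that $W|\rho$ is not a segment of $P$. Then $\rho>\omega_1^W$, and $\rho$ is at least every length already used.

We claim that $P\|\rho=W|\rho$. This is immediate if $\rho$ is a limit cardinal or the length of the preceding extender. Otherwise apply Proposition 4 to the cardinal predecessor of $\rho$.

Thus $P|\rho$ is active, and using its extender continues the guided tree. If the process stops, its last model is $W$. The main branch then cannot drop, since a dropping model is an element of $N$.

Suppose the process does not stop. We obtain a guided tree $\mathcal T\in N$ of length ω. Put
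$$\delta=\sup_n\mathrm{lh}(E_n),\qquad e=\langle\mathrm{crit}(E_n):n<\omega\rangle,\qquad K=\mathrm{ran}\,e.$$
Then $\delta$ is a limit cardinal of $W$, and $e\in W$. Fix a $\delta$-level $S\lhd W$ containing $e$. Let $b$ be the branch chosen by the strategy for $N$, with direct limit $P_b$. We do not assume $b\in N$. We will show that $e\in P_b$, which is absurd.

Working in $W$, choose for each $\kappa\in K$ a wellorder $w_\kappa$ of $\kappa$ whose order type exceeds every ordinal in $\mathrm{Hull}^S(\kappa+1)\cap\kappa^{+W}$. Since $S=\mathrm{Hull}^S(\delta)$, we have:

$(*)$ If $g\in S$ is a function with $g(\kappa)<\kappa^{+W}$ for all $\kappa\in K$, then $g(\kappa)<\mathrm{ot}(w_\kappa)$ for all sufficiently large $\kappa\in K$.

Fix $m\in b$ beyond all drops in model or degree. For $n\in b\setminus m$, put $\kappa_n=\mathrm{crit}(i_{nb})$. These ordinals lie in $K$ and are cofinal in $\delta$, and $P_n=Q(\kappa_n)$. Define $P_n^-$ and $P_b^-$ using the eventual degree of $b$.

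In $N$, consider all pairs $(n,\kappa)$ such that $\kappa\in K$, $m\le_{\mathcal T}n$, there is no drop in $(m,n]_{\mathcal T}$, and
$$w_\kappa=i_{mn}(f)(a)\quad\text{for some }f\in P_m^-\text{ and }a\in[\kappa]^{<\omega}.$$
Every pair $(n,\kappa_n)$ with $n\in b\setminus m$ qualifies, because $w_{\kappa_n}\in P_n^-$ and the generators of $i_{mn}$ lie below $\kappa_n$. Choose one $f$ for each qualifying pair. By Lemma 3, the set $\mathcal F$ of chosen functions has an enumeration of length ω in $P_m^-$.

For each infinite cardinal $\kappa<\delta$ of $W$, let $h(\kappa)$ be the supremum of the order types of the wellorders of the form
$$f(a)\cap(\kappa\times\kappa),\qquad f\in i_{mb}(\mathcal F),\ a\in[\kappa]^{<\omega}.$$
Then $h(\kappa)<\kappa^{+P_b}=\kappa^{+W}$. Since $i_{nb}(w_{\kappa_n})\cap(\kappa_n\times\kappa_n)=w_{\kappa_n}$, we have $h(\kappa_n)\ge\mathrm{ot}(w_{\kappa_n})$ for all $n\in b\setminus m$. So $h\notin S$, by $(*)$.

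The set $i_{mb}(\mathcal F)$ belongs to $P_b^-$ and has rank at least $\delta$. Hence $\delta,h\in P_b^-$. Like $P_m^-$, the structure $P_b^-$ has no last level. So $h$ belongs to some $\delta$-level $R\lhd P_b^-$.

Write $R=i_{m'b}(R')$ with $m'\in b\setminus m$. For $n\in b\setminus m'$,
$$\mathrm{Th}^R(\kappa_n)=\mathrm{Th}^{i_{m'n}(R')}(\kappa_n).$$
These theories all belong to
$$\{\mathrm{Th}^{i_{m'n}(R')}(\kappa):\kappa\in K,\ m'\le_{\mathcal T}n,\ \text{and }(m',n]_{\mathcal T}\text{ does not drop}\},$$
which is a countable set in $N$. Lemma 2 gives $R\lhd W$. Since $h\in R\setminus S$, we have $S\lhd R$, and so $e\in P_b^-$.

It follows that $e\in\mathrm{ran}\,i_{nb}$ for some $n\in b\setminus m$. Then every value of $e$ is in $\mathrm{ran}\,i_{nb}$. But $\mathrm{crit}(i_{nb})$ is one of these values. This contradiction proves Theorem A. ∎

## 8. Proof of Theorem B

We will find an ultrapower of $N$ that has a measure indexed where $N$ has none, at their first disagreement.

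Work in $N$. Put $\lambda=\mu^{++}$ and $\theta=\lambda^{++}$. The extender of length $\lambda$ derived from a $(\mu+2)$-strong embedding has natural length $\lambda$, and its ultrapower contains $H_\lambda$. So it is on the sequence, by the Steel–Schlutzenberg theorem quoted in §1 ([S1, 2.10], [S3, 1.2]).

Let $F$ be the first extender on the sequence with $\nu(F)=\lambda$ and critical point $\kappa<\mu$. Let $U$ be the first total normal measure on $\mu$ on the sequence. Put
$$A=(N|\lambda,\ F\restriction\lambda).$$
All these objects are definable in $N|\theta$. Also, $\kappa,\mu,U$ are definable in $A$, and $A$ is closed under $\mu$-sequences.

### Step 1: undoing an ultrapower generically

Let $\Phi(A)$ say that there are $Y\prec A$ and $\gamma<\mu$ such that
$$Y\cap\mu=\gamma,\qquad \gamma\in\bigcap(U\cap Y),\qquad A=\{f(\gamma):f\in Y\}.$$
We claim that $\mathrm{Col}(\omega,\lambda)$ forces $\Phi(A)$.

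Let $i_U:N\to N_1$ be the ultrapower map. The set $i_U[A]$ and the ordinal $\mu$ witness $\Phi(i_U(A))$ in $N$. Let $g\subseteq\mathrm{Col}(\omega,i_U(\lambda))$ be generic over $N$. Then $\Phi(i_U(A))$ is a true $\Sigma^1_1$ statement about a code for $i_U(A)$ in $N_1[g]$. By absoluteness it holds in $N_1[g]$. Homogeneity of the collapse and elementarity of $i_U$ give the claim.

Let $M=\mathrm{cHull}^{N|\theta}(\emptyset)$, with uncollapse $\sigma$, and use bars for preimages. Since $M$ is countable, there is a generic over $M$ inside $N$. So $N$ contains witnesses $Y_0,\gamma_0$ to $\Phi(\bar A)$.

### Step 2: lifting the witnesses

Put $\gamma=\sigma(\gamma_0)$. With $g$ ranging over functions whose domain is $(\bar\kappa^+)^M$, define
$$Z=\{\sigma(g)(\xi):g\in M,\ \xi<\kappa^+\},\qquad Y=\{\sigma(g)(\xi):g\in Y_0,\ \xi<\kappa^+\}.$$
Then $Z=\mathrm{Hull}^{N|\theta}(\kappa^+)$ and $Y\subseteq Z\cap A$. We verify four properties.

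**(i) $Y\prec A$ and $\kappa^+\subseteq Y$.** Composing finitely many functions from $Y_0$ with a definable Skolem function of $\bar A$, and pairing their arguments, gives a function in $\bar A$. This function is definable from the given ones, so it lies in $Y_0$. The identity function gives $\kappa^+\subseteq Y$.

**(ii) $Y\cap\mu=Z\cap\gamma$.** For $g\in Y_0$, the ordinal $\sup(\mathrm{ran}\,g\cap\bar\mu)$ belongs to $Y_0\cap\bar\mu=\gamma_0$. This gives one inclusion. For the other, $\gamma_0$ is inaccessible in $M$, since it lies in every member of $\bar U\cap Y_0$. So every function $(\bar\kappa^+)^M\to\gamma_0$ in $M$ belongs to $M|\gamma_0\subseteq Y_0$.

**(iii) $\gamma\in\bigcap(U\cap Y)$.** For $g\in Y_0$, the set $\bigcap(\mathrm{ran}\,g\cap\bar U)$ lies in $\bar U\cap Y_0$, so it contains $\gamma_0$. Now apply $\sigma$.

**(iv) $Z\cap A=\{f(\gamma):f\in Y\}$.** An element of $Z\cap A$ has the form $\sigma(g)(\xi)$ with $g\in\bar A$. Write $g=f_0(\gamma_0)$ with $f_0\in Y_0$. The function $\beta\mapsto\sigma(f_0)(\beta)(\xi)$ belongs to $Y$ and has the required value at $\gamma$. The other inclusion holds because $Y\cup\{\gamma\}\subseteq Z$.

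Let $B$ and $B'$ be the passive premice obtained by collapsing $Y$ and $Z\cap A$. Let $U_B$ be the collapse of $U$ in $B$, and let $\alpha$ be its index.

The inclusion $Y\subseteq Z\cap A$ induces an elementary map $B\to B'$. By (ii), its critical point is both the collapse of $\mu$ in $B$ and the collapse of $\gamma$ in $B'$. By (iii), its derived normal measure is $U_B$. By (iv),
$$B'=\mathrm{Ult}(B,U_B).$$
Fact 1(c) gives $B'\lhd N$. By coherence of $U_B$,
$$N|\alpha=B\|\alpha,\quad\text{while }B|\alpha\text{ is active}.\tag{3}$$

### Step 3: the extender

Let $D=\sigma[Y_0\cap\mathrm{OR}]$, a countable set containing $\kappa$. Let $E$ be the extender $F\restriction D$. Then $W=\mathrm{Ult}(N,E)$ is wellfounded, being the collapse of
$$X=\{i_F(f)(a):f\in N,\ a\in[D]^{<\omega}\}\prec\mathrm{Ult}(N,F).$$

We claim that $X\cap\lambda=Y\cap\lambda$. Each ordinal in $X\cap\lambda$ is definable in $A$ from some $f\in N|\kappa^+$ and $a\in[D]^{<\omega}$, so it lies in $Y$. Conversely, $\kappa^+\subseteq X$ because $\kappa\in D$. Also $\sigma[Y_0]\subseteq X$, because the positions of its elements in the canonical wellorder belong to $D$. Hence $Y\subseteq X$.

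Since $\mathrm{Ult}(N,F)|\lambda=N|\lambda$, it follows that $W$ agrees with $B$ below $\mathrm{OR}^B$. By (3), **at the first disagreement between $N$ and $W$, $W$ is active and $N$ is passive.**

For a nontrivial normal tree the opposite holds. The base and the last model first disagree at the index of the first extender, where the base is active and the last model is passive. This relation between premice is transitive, so it also holds for finite stacks. Thus $W$ is not such an iterate of $N$. ∎

## References

[JSSS] R. Jensen, E. Schimmerling, R. Schindler and J. Steel, Stacking mice, *J. Symbolic Logic* 74 (2009).

[MS] W. Mitchell and J. Steel, *Fine Structure and Iteration Trees*, Lecture Notes in Logic 3, 1994.

[MSS] W. Mitchell, E. Schimmerling and J. Steel, The covering lemma up to a Woodin cardinal, *Ann. Pure Appl. Logic* 84 (1997).

[Schi] E. Schimmerling, Combinatorial principles in the core model for one Woodin cardinal, *Ann. Pure Appl. Logic* 74 (1995).

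[SZ] E. Schimmerling and M. Zeman, Characterization of $\square_\kappa$ in core models, *J. Math. Logic* 4 (2004).

[Sch] R. Schindler, Iterates of the core model, *J. Symbolic Logic* 71 (2006), 241–251.

[S1] F. Schlutzenberg, *Measures in Mice*, Ph.D. thesis, Berkeley, 2007; arXiv:1301.4702.

[S2] F. Schlutzenberg, The definability of $\mathbb E$ in self-iterable mice, arXiv:1412.0085.

[S3] F. Schlutzenberg, The definability of the extender sequence $\mathbb E$ from $\mathbb E\restriction\aleph_1$ in $L[\mathbb E]$, *J. Symbolic Logic* 89 (2024), 427–459.

[S4] F. Schlutzenberg, Fine structure from normal iterability, arXiv:2011.10037.

[S5] F. Schlutzenberg, Iterability for (transfinite) stacks, *J. Math. Logic* 21 (2021), 2150008.

[St1] J. Steel, *The Core Model Iterability Problem*, Lecture Notes in Logic 8, 1996.

[St2] J. Steel, An outline of inner model theory, in *Handbook of Set Theory*, Springer, 2010.
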